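\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mon}[1]{\mathcal{V}(#1)}
\newcommand{\bx}{\bar{x}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{The regular algebra of a quiver over a regular ring}
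\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50, 16D70; Secondary 16S88, 16E60}
\keywords{von Neumann regular ring, refinement monoid, universal
localization, separated quiver, hereditary ring}

\begin{abstract}
We extend the Ara--Brustenga construction of the regular algebra of a
quiver from a semisimple base to an arbitrary von Neumann regular
algebra, and we compute the resulting monoid of projective modules. As
a consequence, every primely generated conical refinement monoid, of
any cardinality, is the monoid of a hereditary regular algebra over any
given field. The same holds for the monoids of arbitrary quivers, for
those of a class of separated quivers, and for a class of wild
refinement monoids.
\end{abstract}
\maketitle

\section*{Introduction}

For a ring $R$, let $\mon{R}$ be the monoid of isomorphism classes of
finitely generated projective right $R$-modules. Given a field $K$ and
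a column-finite quiver $E$, Ara and Brustenga \cite{AB} embedded the
Leavitt path algebra $L(E)$ in a von Neumann regular algebra $Q(E)$
with $\mon{Q(E)}\cong\mon{L(E)}\cong M_E$, the graph monoid of $E$.
Their theorem holds for every field and for quivers of every
cardinality, and $Q(E)$ is hereditary when $E$ is finite. It gives a
partial answer to the following question, which goes back to Goodearl
\cite{directsum}.

\medskip

\noindent{\bf Realization Problem.} Which conical refinement monoids
are isomorphic to $\mon{R}$ for a regular ring $R$? Are all the
countable ones?

\medskip

Recall that $M$ is \emph{conical} if $a+b=0$ forces $a=b=0$, and is a
\emph{refinement monoid} if any two decompositions of an element have
a common refinement. One writes $a\le b$ if $a$ is a summand of $b$. A
nonzero element $p$ of a conical monoid is \emph{prime} if $p\le a+b$
implies $p\le a$ or $p\le b$.

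Later work enlarged the class of monoids under a countability
hypothesis. Ara \cite{Aposet} realized the finitely generated
primitive monoids whose primes are all free, and Ara, Bosa and Pardo
\cite[Theorem B]{ABP} realized all finitely generated conical
refinement monoids. These are primely generated
\cite[Corollary 6.8]{Brook}. The recent monograph \cite{ABCPV}
realizes the countable \emph{super adaptable} monoids, a larger
subclass of the primely generated ones. All of these are \emph{tame},
that is, direct limits of finitely generated refinement monoids. Two
\emph{wild} (non-tame) monoids are treated in \cite{AG17}.

In this paper we enlarge the class while keeping both the field and
the cardinality arbitrary, and we obtain hereditary algebras
throughout. The starting point is that $M_E$ is obtained from the
monoid of a semisimple algebra by identifying one simple module, for
each arrow, with a prescribed projective module. We show that this
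operation can be carried out over any regular algebra. Algebras need
not be unital.

\begin{thmA}
Let $R$ be a regular $K$-algebra and let $(Y_j)_{j\in J}$ be pairwise
non-isomorphic simple projective right $R$-modules. For each $j$ let
$X_j$ be a nonzero finitely generated projective module, equipped with
a unital $K$-algebra homomorphism $\End(Y_j)\to\End(X_j)$. Then $R$
embeds in a regular $K$-algebra $Q$, and the embedding induces an
isomorphism
\[
\mon{R}\big/\big([Y_j]=[X_j] : j\in J\big)\;\cong\;\mon{Q}.
\]
If $R$ is hereditary, then so is $Q$.
\end{thmA}

The set $J$ is arbitrary, and $X_j$ may contain any of the $Y_i$,
including $Y_j$. Nothing is assumed about $\mon{R}$. The condition on
endomorphisms is automatic when $\End(Y_j)=K$.

The first application contains the theorem of \cite{AB}. Separated
quivers and their monoids are recalled in Section~\ref{s:quiver}.

\begin{thmB}
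Let $K$ be any field.
\begin{enumerate}[\rm(1)]
\item For every quiver $E$, the algebra $L(E)$ embeds in a hereditary
regular $K$-algebra $Q(E)$, and the embedding induces
$\mon{L(E)}\cong\mon{Q(E)}$.
\item Let $(E,C)$ be a separated quiver such that, for each vertex
$v$, either $|C_v|\le1$ or every member of $C_v$ is finite and
contains a loop. Then $M(E,C)\cong\mon{Q}$ for a hereditary regular
$K$-algebra $Q$.
\end{enumerate}
\end{thmB}

The second application is intrinsic. Write $a\ll b$ if $na\le b$ for
all $n\in\N$. Call a nonzero element $p$ \emph{quasi-prime} if in
every decomposition $p=a_1+\dots+a_n$ there is an $i$ with
$\sum_{j\ne i}a_j\ll a_i$. Primes are quasi-prime.

\begin{thmC}
Let $K$ be any field and let $M$ be a conical refinement monoid, of
any cardinality, which is generated by its quasi-primes. Then
$M\cong\mon{Q}$ for a hereditary regular $K$-algebra $Q$. In
particular this holds for every primely generated conical refinement
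monoid.
\end{thmC}

Theorem C contains the realization theorems of \cite{Aposet},
\cite{ABP} and \cite{ABCPV}, and its proof does not use them. It also
covers wild monoids. For example, it applies whenever $M$ has finitely
many order-ideals and each simple subquotient is $\Z^+$ or purely
infinite (Corollary~\ref{dcc}). We prove it in a relative form, which
passes from an arbitrary realizable order-ideal to the whole monoid.

We do not settle the Realization Problem for countable monoids. A
theorem valid for all fields and all cardinalities must have a
restrictive hypothesis. Wehrung \cite{Weh} found a dimension monoid of
size $\aleph_2$ which is not realizable, so ``primely generated''
cannot be replaced by ``tame'' in Theorem C. There are also countable
conical refinement monoids which are not realizable over any
uncountable field \cite[Section 4]{Asurvey}.

The paper is organized as follows. Section~\ref{s:loc} defines a
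universal localization modelled on the one in \cite{AB}, which in turn
extends \cite{AGP}. Section~\ref{s:proj} gives a normal form for its
morphisms and proves Theorem A. The argument uses the classical
state-space description of rational series, and its induction is a
version of the structure algorithm of linear systems theory
\cite{Silverman}. Section~\ref{s:base} constructs the base algebras,
which are variants of Bergman's example \cite[Example 5.10]{vnrr}.
Several relations at one generator are imposed through several places
of a single rational function field, whereas \cite{Aposet} and
\cite{ABP} use several commuting variables. Sections~\ref{s:quiver}
and~\ref{s:monoid} prove Theorems B and C.

\section{A universal localization of a path category}\label{s:loc}

Regular rings have local units. Modules over such rings are assumed
unitary, and \emph{hereditary} means that the left and right global
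dimensions are at most one.

In this section and the next, we fix the data of Theorem A. Let $\cA$
be a small category equivalent to that of finitely generated
projective right $R$-modules. It is $K$-linear and additive. Since $R$
is regular, every morphism of $\cA$ has the form
$1_I\oplus0\colon I\oplus A\to I\oplus B$, up to isomorphisms of its
source and target.

Let $\cS\subseteq\cA$ be the full subcategory of objects isomorphic to
finite direct sums of the $Y_j$. It is closed under direct summands,
and each $S\in\cS$ has a finite length $\ell(S)$. Put $D_j=\End(Y_j)$.
The given maps $D_j\to\End(X_j)$ define a $K$-linear functor
\[
\theta\colon\cS\longrightarrow\cA,\qquad \theta Y_j=X_j .
\]

\begin{defi}
The \emph{path category} $\cP$ is the $K$-linear category obtained
from $\cA$ by freely adjoining morphisms $x_S\colon S\to\theta S$, for
$S\in\cS$, which are natural in $S$. The \emph{Leavitt category} $\cL$
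is obtained from $\cP$ by universally inverting all the $x_S$. We
write $\bx_S=x_S^{-1}$. The category $\cQ$ is obtained from $\cL$ by
universally inverting all the morphisms
\[
1_S-c\,x_S,\qquad S\in\cS,\quad c\in\cA(\theta S,S).
\]
\end{defi}

All three categories have the same objects as $\cA$, and they are
additive. Naturality gives $x_{S\oplus S'}=x_S\oplus x_{S'}$. Since
$\bx_S-c=(1-cx_S)\bx_S$, the morphism $\bx_S-c$ is invertible in $\cQ$
for every $c\in\cA(\theta S,S)$.

\begin{lem}\label{faithful}
The functors $\cA\to\cL\to\cQ$ are faithful.
\end{lem}

\begin{proof}
Let $\kappa$ be an infinite cardinal, at least the number of morphisms
of $\cA$. Let $N$ be the direct sum of $\kappa$ copies of each functor
$\cA(P,-)$. Then $N$ is faithful. As $Y_j$ and $X_j$ are nonzero, both
$N(Y_j)$ and $N(X_j)$ have dimension $\kappa$ over $D_j$. A choice of
$D_j$-linear isomorphisms between them extends $N$ to $\cL$. Thus
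$\cA\to\cL$ is faithful.

The category $\cL$ is $\Z$-graded, with $\cA$ in degree $0$ and the
$x_S$ in degree $1$. Let $\cL((z))$ be the category whose morphisms
are Laurent series in a central variable $z$ with coefficients in
$\cL$. Sending a homogeneous morphism $f$ of degree $n$ to $fz^n$
defines a faithful functor $\cL\to\cL((z))$. It sends $1-cx_S$ to the
invertible series $1-cx_Sz$, so it factors through $\cQ$.
\end{proof}

The next argument is that of Bergman and Dicks \cite{BD}, written for
categories.

\begin{prop}\label{hered}
If $\cA$ is hereditary, then so is $\cQ$.
\end{prop}

\begin{proof}
The category $\cP$ is the tensor category over $\cA$ of the bimodule
$\bigoplus_j\cA(X_j,-)\otimes_{D_j}\cA(-,Y_j)$. So each right
$\cP$-module $N$ has the standard presentation
\[
0\longrightarrow\bigoplus_j N(X_j)\otimes_{D_j}\cP(-,Y_j)
\longrightarrow N\otimes_{\cA}\cP\longrightarrow N\longrightarrow0 .
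\]
The first term is projective, because the $D_j$ are division rings.
The second has projective dimension at most one, because $\cA$ is
hereditary and every $\cA$-module is flat. Hence $N$ has projective
dimension at most one.

The $\cQ$-modules are the $\cP$-modules on which the inverted
morphisms act bijectively. They form a full subcategory closed under
kernels, cokernels and extensions. Therefore $\Ext^1_\cQ$ is the
restriction of $\Ext^1_\cP$, and so it is right exact in the second
variable. Applying this to a quotient of an injective $\cQ$-module
gives $\Ext^2_\cQ=0$. The proof for left modules is the same.
\end{proof}

\begin{defi}
A morphism $f\colon P\to P'$ of $\cQ$ is \emph{rational} if it can be
written as
\begin{equation}\label{eq:rat}
f=d+\gamma\,(\bx_S-c)^{-1}\beta,
\end{equation}
where $S\in\cS$ and the morphisms $d\colon P\to P'$,
$\beta\colon P\to S$, $c\colon\theta S\to S$ and
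$\gamma\colon\theta S\to P'$ belong to $\cA$. We call $\ell(S)$ the
\emph{size} of this expression.
\end{defi}

\begin{lem}\label{rat}
\begin{enumerate}[\rm(1)]
\item The morphisms of $\cA$, the $x_S$ and the $(1-cx_S)^{-1}$ are
rational.
\item Sums, direct sums and composites of rational morphisms are
rational.
\item If $d$ is invertible in \eqref{eq:rat}, then $f$ is invertible
in $\cQ$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $x_S=(\bx_S-0)^{-1}$ and
$(1-cx_S)^{-1}=1+c(\bx_S-c)^{-1}$. Sums and direct sums are expressed
on $S\oplus S'$ with the matrix $c\oplus c'$. For composites, with the
obvious notation,
\[
f'f=d'd+\begin{pmatrix}d'\gamma&\gamma'\end{pmatrix}
\left(\bx_{S\oplus S'}-
\begin{pmatrix}c&0\\ \beta'\gamma&c'\end{pmatrix}\right)^{-1}
\begin{pmatrix}\beta\\ \beta'd\end{pmatrix}.
\]
In (3) the inverse is
$d^{-1}-d^{-1}\gamma\,(\bx_S-c+\beta d^{-1}\gamma)^{-1}\beta d^{-1}$.
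\end{proof}

\section{The structure of finitely generated projective modules}
\label{s:proj}

Let $\overline M$ be the quotient of $\mon{R}$ by the congruence
generated by the pairs $([Y_j],[X_j])$. Call an isomorphism $P\to P'$
of $\cQ$ \emph{balanced} if $P$ and $P'$ have the same class in
$\overline M$. Isomorphisms of $\cA$ are balanced, and so are all
automorphisms in $\cQ$ and all isomorphisms between $S$ and
$\theta S$. Balanced isomorphisms are closed under composites,
inverses and direct sums. Two morphisms $h$ and $h'$ are
\emph{associated} if $h'=vhu$ for balanced isomorphisms $u$ and $v$.

\begin{lem}\label{fraction}
Every morphism of $\cQ$ has the form $wf$, with $f$ rational and $w$ a
balanced isomorphism.
\end{lem}

\begin{proof}
Consider the composites of rational morphisms and morphisms of the
form $1_W\oplus\bx_T$, with $T\in\cS$. They are closed under direct
sums. Hence they are closed under sums, since $f+g$ is a composite of
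$f\oplus g$ with morphisms of $\cA$. By Lemma~\ref{rat}(1), they
exhaust $\cQ$. So it suffices to show that $f(1_W\oplus\bx_T)$ has the
required form when $f\colon W\oplus T\to P'$ is rational.

Write $f$ as in \eqref{eq:rat}, with $d=(d_1\ d_2)$ and
$\beta=(\beta_1\ \beta_2)$, and put $\rho=(\bx_S-c)^{-1}$. The
morphism $\beta_2\colon T\to S$ belongs to $\cS$, so
\[
\gamma\rho\beta_2\bx_T=\gamma\rho\,\bx_S\,\theta(\beta_2)
=\gamma(1+\rho c)\,\theta(\beta_2).
\]
Therefore $f(1\oplus\bx_T)=f'+(0\ \ d_2\bx_T)$ with $f'$ rational. The
image $T'$ of $d_2$ belongs to $\cS$ and is a direct summand of $P'$.
So we may assume that $P'=T'\oplus P''$ and that $d_2$ is given by
$d_2'\colon T\to T'$. The isomorphism $v=x_{T'}\oplus1_{P''}$ is
balanced and rational, and $x_{T'}d_2'\bx_T=\theta(d_2')$ belongs to
$\cA$. Thus $vf(1\oplus\bx_T)$ is rational.
\end{proof}

\begin{theor}[Normal form]\label{normal}
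Every morphism of $\cQ$ is associated with one of the form
$1_I\oplus0\colon I\oplus A\to I\oplus B$.
\end{theor}

\begin{proof}
By Lemma~\ref{fraction}, it is enough to treat a rational morphism $f$
as in \eqref{eq:rat}. We argue by induction on the size.

We first reduce to the case $d=0$ without changing the size. After
composing with isomorphisms of $\cA$, we have $d=1_I\oplus0$. With
$\rho=(\bx_S-c)^{-1}$, the corresponding block form of $f$ is
\[
f=\begin{pmatrix}
1+\gamma_1\rho\beta_1&\gamma_1\rho\beta_2\\
\gamma_2\rho\beta_1&\gamma_2\rho\beta_2\end{pmatrix}.
\]
The upper left entry is invertible by Lemma~\ref{rat}(3). Row and
column operations, which are automorphisms, turn $f$ into the direct
sum of $1_I$ and the Schur complement
\[
\gamma_2\big(\rho-\rho\beta_1(1+\gamma_1\rho\beta_1)^{-1}
\gamma_1\rho\big)\beta_2
=\gamma_2\,(\bx_S-c+\beta_1\gamma_1)^{-1}\beta_2 .
\]
This expression has the same size and no constant term.

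Now let $f=\gamma(\bx_S-c)^{-1}\beta$. Since $\beta$ is a morphism of
$\cA$, we may assume that $P=S_1\oplus P_0$, $S=S_1\oplus S_2$ and
$\beta=1_{S_1}\oplus0$. Then $f$ vanishes on $P_0$, and it is enough
to treat its restriction $f_1$ to $S_1$. If $S_1=0$, there is nothing
to prove. Otherwise write $c=(c_{ik})$ and
$\gamma=(\gamma'\ \gamma'')$ with respect to this decomposition of
$S$, and put $\rho_2=(\bx_{S_2}-c_{22})^{-1}$. The morphism
\[
g=\bx_{S_1}-c_{11}-c_{12}\rho_2c_{21}\colon\theta S_1\longrightarrow S_1
\]
is a Schur complement in the invertible matrix $\bx_S-c$. So it is an
isomorphism, and it is balanced. We have
\[
(\bx_S-c)\begin{pmatrix}1\\ \rho_2c_{21}\end{pmatrix}
=\begin{pmatrix}g\\0\end{pmatrix},
\qquad\text{whence}\qquad
f_1g=\gamma'+\gamma''\rho_2c_{21}.
\]
The last expression is rational of size $\ell(S_2)<\ell(S)$, and the
induction hypothesis applies.
\end{proof}

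\begin{proof}[Proof of Theorem A]
By Theorem~\ref{normal}, every morphism $h$ of $\cQ$ is a split
epimorphism followed by a split monomorphism. It follows that $hh'h=h$
for some $h'$, and that idempotents split in $\cQ$.

Suppose that $h\colon P\to P'$ is an isomorphism. In its normal form
the objects $A$ and $B$ are zero in $\cQ$, and hence zero in $\cA$ by
Lemma~\ref{faithful}. So $P$ and $P'$ both have the class of $I$ in
$\overline M$. Conversely, $Y_j\cong X_j$ in $\cQ$. Thus the
isomorphism classes of objects of $\cQ$ form the monoid $\overline M$.

Put $Q=\varinjlim\End_\cQ(eR)$, where $e$ runs over the directed set
of idempotents of $R$. This is a regular algebra, and it contains
$R=\varinjlim eRe$ by Lemma~\ref{faithful}. Every object of $\cQ$ is a
direct summand of some $(eR)^n$, and idempotents split. So $\cQ$ is
equivalent to the category of finitely generated projective
$Q$-modules, and $\mon{Q}\cong\overline M$. The last assertion is
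Proposition~\ref{hered}.
\end{proof}

\begin{remark}\label{natural}
The construction is natural. A $K$-linear functor $\cA\to\cA'$ which
maps $\cS$ into $\cS'$ and commutes with the functors $\theta$ extends
to $\cQ\to\cQ'$.
\end{remark}

\begin{remark}
In Theorem A the modules $Y_j$ cannot be merely semisimple, nor can
they be repeated. Indeed the monoids $\langle y,z\mid 2y=2z\rangle$
and $\langle u,y,z\mid u=2y,\ u=2z\rangle$ do not have refinement.
\end{remark}

\section{Construction of the base algebras}\label{s:base}

\begin{lem}\label{socle}
Let $R$ be a unital regular ring, and let $J$ be an ideal which is
semisimple as a left and as a right module. If $R/J$ is a field or
zero, then $R$ is hereditary.
\end{lem}

\begin{proof}
A right ideal contained in $J$ is a direct sum of principal right
ideals, so it is projective. Any other right ideal $A$ contains an
idempotent $e$ with $1-e\in J$, and then $A=eR\oplus(A\cap(1-e)R)$.
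The argument for left ideals is symmetric.
\end{proof}

For a set $\Omega$, let $\Gamma_\Omega$ be the free abelian group on
$\Omega$. Let $A_\Omega$ be the free abelian monoid on symbols
$y_\omega,z_\omega$, for $\omega\in\Omega$, and define
$\pi\colon A_\Omega\to\Gamma_\Omega$ by
$\pi(y_\omega)=\pi(z_\omega)=\omega$. We make
\[
B_\Omega=A_\Omega\sqcup(\N\times\Gamma_\Omega),\qquad \N=\{1,2,\dots\},
\]
into a monoid by adding componentwise in $\N\times\Gamma_\Omega$ and
setting $(n,g)+a=(n,g+\pi(a))$ for $a\in A_\Omega$.

\begin{prop}\label{block}
Let $F$ be a field with $|F|\ge|\Omega|$. There is a unital hereditary
regular $F$-algebra $R_\Omega$ with $\mon{R_\Omega}\cong B_\Omega$, in
which $y_\omega$ and $z_\omega$ are the classes of simple modules with
endomorphism ring $F$.
\end{prop}

\begin{proof}
Choose distinct scalars $\lambda_\omega\in F$. Let $U_\omega$ be the
localization of $F[t]$ at the ideal $(t-\lambda_\omega)$, and let
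$U'_\omega=F(t)/U_\omega$. Consider the $F[t]$-algebra structure given
by multiplication on
\[
\Pi=F(t)\times\prod_{\omega\in\Omega}
\big(\End_F(U_\omega)\times\End_F(U'_\omega)\big);
\]
by this we mean only the resulting homomorphism $F[t]\to\Pi$, whose
image is not central. Let $J$ be the ideal of those elements of $\Pi$
whose first coordinate is zero and which have finitely many nonzero
coordinates, each of finite rank.

Suppose that $0\ne f\in F[t]$ vanishes to order $m_\omega$ at
$\lambda_\omega$. On $U_\omega$ it is injective, with cokernel of
dimension $m_\omega$. On $U'_\omega$ it is surjective, with kernel of
dimension $m_\omega$. Almost all the $m_\omega$ are zero, so $f$ is
invertible modulo $J$. Hence $F(t)$ embeds in $\Pi/J$. Let
$R=R_\Omega$ be the preimage of this subfield in $\Pi$.

The ideal $J$ is regular, and it is semisimple on both sides. Since
$R/J\cong F(t)$, the algebra $R$ is regular \cite[Lemma 1.3]{vnrr},
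and it is hereditary by Lemma~\ref{socle}. Let $y_\omega$ and
$z_\omega$ be the classes of the right ideals generated by rank one
idempotents on $U_\omega$ and $U_\omega'$, respectively. These modules
are simple, with endomorphism ring $F$. The finitely generated
projective modules $P$ with $P=PJ$ have finite length, and their
classes form the monoid $A_\Omega$.

Let $u\colon P\to P'$ be a map of finitely generated projective
modules which is an isomorphism modulo $J$. Its kernel and cokernel
are projective of finite length, so we may define
\[
\ind(u)=[\coker u]-[\ker u]
\]
in the group $G$ freely generated by the $y_\omega$ and $z_\omega$. As
for Fredholm operators, the index is additive on composites and direct
sums, and it depends only on the reduction of $u$ modulo $J$. For $f$
as above, $\ind(f)=\sum m_\omega(y_\omega-z_\omega)$. The group
$GL_n(F(t))$ is generated by elementary matrices, which lift to
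invertible matrices over $R$, and by diagonal matrices with polynomial
entries. Therefore, for every $n\ge1$, the indices of such maps
$R^n\to R^n$ are exactly the elements of the kernel of
$\pi\colon G\to\Gamma_\Omega$.

Suppose that $P/PJ$ has dimension $n\ge1$ over $F(t)$. Choose
$u\colon R^n\to P$ invertible modulo $J$, and assign to $P$ the pair
$(n,\pi(\ind u))$. By the previous paragraph this does not depend on
$u$, and we obtain a homomorphism $\mon{R}\to B_\Omega$. It is
surjective, because $R$ has a direct summand of each class in
$A_\Omega$. If $P$ and $P'$ receive the same pair, then there is a map
$P\to P'$ of index zero. Its kernel and cokernel are isomorphic, and
its image is a direct summand, so $P\cong P'$.
\end{proof}

When $\Omega$ has one element, $B_\Omega$ is the wild monoid
$\overline{\mathcal M}$ of \cite{AG15}, which is realized by Bergman's
example.

\section{The regular algebra of a separated quiver}\label{s:quiver}

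We orient arrows as in \cite{AB}. A \emph{separated quiver} is a
quiver $E=(E^0,E^1,r,s)$ together with a partition $C_v$ of
$r^{-1}(v)$ into nonempty sets, for each vertex $v$. For a finite set
$Z$ of arrows, put $\mathbf s(Z)=\sum_{e\in Z}s(e)$. The monoid
$M(E,C)$ of \cite{AG12} is generated by the vertices and by symbols
$q_Z$, where $Z$ is a nonempty finite subset of an infinite member of
some $C_v$. For $X\in C_v$, the relations are $v=\mathbf s(X)$ if $X$
is finite, and
\[
v=q_Z+\mathbf s(Z),\qquad q_Z=q_{Z'}+\mathbf s(Z'\setminus Z)
\qquad(Z\subseteq Z'\subset X)
\]
if $X$ is infinite. When $|C_v|\le1$ for all $v$, this is the graph
monoid $M_E$, and the natural map $M_E\to\mon{L(E)}$ is an isomorphism
\cite[Theorem 4.3]{AG12}.

\begin{proof}[Proof of Theorem B]
Let $F\supseteq K$ be a field with $|F|\ge|C_v|$ for all $v$. In case
(1) take $F=K$. We choose a unital $F$-algebra $R_v$ for each vertex,
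and apply Theorem A over $F$ to $R=\bigoplus_vR_v$. We identify $v$
with the class of the right $R$-module $R_v$.

If $C_v=\emptyset$, let $R_v=F$.

If $C_v=\{X\}$, let $R_v$ be the subalgebra of $F^X$ spanned by $1$
and the coordinate idempotents $\epsilon_e$, for $e\in X$. It is
regular, and it is hereditary by Lemma~\ref{socle}. Its monoid is the
monoid of functions $X\to\Z^+$ which are constant off a finite set. We
identify the simple module $\epsilon_eR_v$ with $R_{s(e)}$. This
produces exactly the generators and relations attached to $X$, with
$q_Z$ the class of $1-\sum_{e\in Z}\epsilon_e$.

If $|C_v|\ge2$, the relations at $v$ have the form $v=v+a_\omega$,
where $a_\omega$ is a sum of vertices. Discard those with
$a_\omega=0$, let $\Omega$ index the others, and put $R_v=R_\Omega$.
Thus $v=(1,0)\in B_\Omega$. We impose $z_\omega=a_\omega$ and
$y_\omega=2a_\omega$. In the quotient monoid,
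\[
(1,g+\omega)=(1,g)+y_\omega=(1,g)+2z_\omega=(1,g+2\omega)
\]
for all $g$ and $\omega$. So all the $(1,g)$ become equal to $v$, and
$v+a_\omega=v$. Conversely, these relations allow us to send $(n,g)$
to $nv$, $z_\omega$ to $a_\omega$ and $y_\omega$ to $2a_\omega$.

All the simple modules used have endomorphism ring $F$, and they are
pairwise non-isomorphic. Theorem A gives a hereditary regular algebra
$Q$ with $\mon{Q}\cong M(E,C)$, which proves (2).

In case (1), the algebra corresponding to $\cL$ is generated over $R$
by elements $e$ and $\bar e$, for $e\in E^1$. The relations say that
they are mutually inverse isomorphisms between the idempotent
$\epsilon_e$ and the identity of $R_{s(e)}$. This is a presentation of
$L(E)$, which therefore embeds in $Q$ by Lemma~\ref{faithful}. The
embedding respects the generators of $M_E$.
\end{proof}

\begin{remark}
For a finite quiver $E$, the algebra just constructed is the algebra
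$Q(E)$ of \cite{AB}. That algebra is obtained from $L(E)$ by inverting
the matrices over the path algebra whose constant term is invertible.
These are invertible in $\cQ$ by Lemma~\ref{rat}. Conversely,
$1-cx_S$ is invertible if and only if $1-x_Sc$ is, and the latter
becomes such a matrix after adding an identity summand.
Remark~\ref{natural} recovers the functoriality for complete graph
homomorphisms.
\end{remark}

\section{The regular algebra of a monoid}\label{s:monoid}

Throughout this section, $M$ is a conical refinement monoid. An
\emph{order-ideal} is a submonoid $I$ closed under summands. The
quotient $M/I$ identifies $a$ and $b$ when $a+i=b+i'$ for some
$i,i'\in I$. It is again a conical refinement monoid.

In a decomposition $p=a_1+\dots+a_n$, call $a_i$ \emph{dominant} if
$\sum_{j\ne i}a_j\ll a_i$. In that case $p\le2a_i$. If $p$ is prime,
then $p\le a_i$ for some $i$, and this $a_i$ is dominant. So primes
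are quasi-prime, as claimed in the Introduction.

For a quasi-prime $p$, put $I_p=\{a\in M: a\ll p\}$. If $2p\le p$, let
$C_p=\{x: p\le x\le p\}$. Otherwise, let $C_p$ be the set of all $x$
such that $x+a=p+b$ for some $a,b\in I_p$.

\begin{lem}\label{qp}
Let $p$ be a quasi-prime.
\begin{enumerate}[\rm(1)]
\item $I_p$ is an order-ideal, and $a\ll x$ for all $a\in I_p$ and
$x\in C_p$.
\item For $a\in I_p$, the map $x\mapsto x+a$ is a bijection of $C_p$.
These bijections generate a group which is transitive on $C_p$.
\item If $x\in C_p$ and $x=a_1+\dots+a_n$, then some $a_i$ lies in
$C_p$ and all the other terms lie in $I_p$.
\item Every $x\in C_p$ is quasi-prime, with $I_x=I_p$, $C_x=C_p$ and
$p\le2x$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $2p\le p$, so that $I_p=\{a:a\le p\}$. Then (1) is
clear. Given $a\le p$, there is $a'$ with $p+a+a'=p$. Hence $x+a+a'=x$
for all $x\in C_p$, and adding $a'$ is inverse to adding $a$. Each
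$x\in C_p$ is $p+w$ for some $w\in I_p$, which proves (2).

Next, $p$ is prime. Indeed if $p\le a+b$, then $3p\le a+b$. So there
are three decompositions $p=a_k+b_k$, with $a_1+a_2+a_3\le a$ and
$b_1+b_2+b_3\le b$. Take a common refinement of the three, and let $e$
be a dominant term in it. Then $e$ is a summand of two of the $a_k$ or
of two of the $b_k$. Since $p\le2e$, we get $p\le a$ or $p\le b$. Thus
all the elements of $C_p$ are prime, and (3) and (4) follow.

Suppose now that $2p\not\le p$. Then $p\notin I_p$. A dominant term
$e$ in a decomposition of $p$ is not in $I_p$ either, since otherwise
$2p\le4e\le p$. We claim that
\begin{equation}\label{eq:small}
p=a+d\ \text{ with }\ a\in I_p\quad\Longrightarrow\quad
a+y\ll d\ \text{ for all }y\in I_p .
\end{equation}
Since $y\le a+d$, we can write $y=c+y'$ and $d=y'+d'$ with $c\le a$.
In $p=a+y'+d'$ the dominant term must be $d'$. As $a+y\le2(a+y')$, the
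claim follows.

By \eqref{eq:small}, the set $I_p$ is closed under sums, so it is an
order-ideal. If $x\in C_p$, then refinement gives $p=a+d$ with
$a\in I_p$ and $d\le x$. So \eqref{eq:small} proves (1), and also
$p\le2x$.

The set $C_p$ is the class $\bar p$ of $p$ in $M/I_p$. This gives
transitivity in (2), and with (1) it gives surjectivity. For
injectivity, let $x+a=x'+a$ with $x,x'\in C_p$ and $a\in I_p$.
Refinement yields
\[
x=d+b,\qquad x'=d+b',\qquad a=c+b=c+b'.
\]
Then $d\in C_p$, so $c\le d$ by (1). Hence $d+b=d+b'$, that is,
$x=x'$.

Any decomposition of $\bar p$ lifts to a decomposition of $p$, in
which all the terms but the dominant one lie in $I_p$. So $\bar p$ is
an atom of $M/I_p$, and this proves (3). By (1) and (3), each
$x\in C_p$ is quasi-prime and $I_p\subseteq I_x$. If $a\in I_x$, then
$2\bar a\le\bar p$, which forces $\bar a=0$. Thus $I_x=I_p$. In
particular $2x\not\le x$, and $C_x=C_p$.
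\end{proof}

\begin{theor}\label{relative}
Let $I$ be an order-ideal of $M$, and suppose that $M$ is generated by
$I$ together with quasi-primes. Let $F$ be an infinite field with
$|F|\ge|M|$, and let $R_0$ be a regular $F$-algebra with
$\mon{R_0}\cong I$. Then $R_0$ embeds in a regular $F$-algebra $Q$
with $\mon{Q}\cong M$, in a way that induces the inclusion
$I\subseteq M$. If $R_0$ is hereditary, then so is $Q$.
\end{theor}

\begin{proof}
Let $\mathbb P$ be the set of quasi-primes outside $I$. By
Lemma~\ref{qp}(4), it is partitioned by the sets $C_p$ with
$p\in\mathbb P$. Choose a set $\mathbb P_0$ of representatives.

Let $W$ be the direct sum of $I$ and the free abelian monoid on
symbols $[q]$, for $q\in\mathbb P$. We call the elements of $W$
\emph{words}, and we call the symbols $[q]$ and the elements of $I$
\emph{letters}. Each word $w$ has a \emph{value} $|w|\in M$, and every
element of $M$ is a value.

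For $p\in\mathbb P_0$, let $\Omega_p$ be the set of pairs
$\omega=(a,b)$ of nonzero words such that
\[
|a|,|b|\in I_p\qquad\text{and}\qquad p+|a|=p+|b|.
\]
By Lemma~\ref{qp}(2), adding $|a|$ and adding $|b|$ define the same
bijection of $C_p$. Letting $\omega$ act in this way, we obtain an
action of $\Gamma_p=\Gamma_{\Omega_p}$ on $C_p$. It is transitive,
because $\Omega_p$ contains all the pairs $(a,a)$ with
$0\ne|a|\in I_p$. For each $q\in C_p$, choose $g_q\in\Gamma_p$ with
$g_q\cdot p=q$.

Let $R$ be the direct sum of $R_0$, one copy of $F$ for each
$q\in\mathbb P$, and the algebras $R_{\Omega_p}$ of
Proposition~\ref{block}. Then
\[
\mon{R}=W\oplus\bigoplus_{p\in\mathbb P_0}B_{\Omega_p}.
\]
Let $N$ be the quotient of this monoid by the relations
\[
y_\omega=a,\qquad z_\omega=b,\qquad [q]=(1,g_q),
\]
where $p\in\mathbb P_0$, $\omega=(a,b)\in\Omega_p$ and $q\in C_p$. The
left-hand sides are the classes of pairwise non-isomorphic simple
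modules with endomorphism ring $F$, and the right-hand sides are
nonzero. By Theorem A, it remains to prove that evaluation of words
induces an isomorphism $N\cong M$.

We have $g\cdot p+g'\cdot p=p+(g+g')\cdot p$ for $g,g'\in\Gamma_p$.
Indeed, for a generator $\omega$ and $x,x'\in C_p$, we have
$\omega\cdot x+x'=x+\omega\cdot x'$, and this identity extends to the
whole group. Hence there is a surjective homomorphism $\nu\colon N\to M$
which sends each word to its value and $(n,g)\in B_{\Omega_p}$ to
$(n-1)p+g\cdot p$. Fix $p\in\mathbb P_0$.

\smallskip

\emph{Claim 1. If $g\cdot p=g'\cdot p$, then $(1,g)=(1,g')$ in $N$.}

We may assume that $\Omega_p\ne\emptyset$. Let $H$ be the subgroup of
all $h\in\Gamma_p$ such that $(1,k+h)=(1,k)$ in $N$ for every $k$.
Applying $\nu$ shows that $H$ fixes $p$. For a nonzero word $a$ with
value in $I_p$, put $\delta(a)=(a,a)\in\Omega_p$, and put
$\delta(0)=0$. In $N$ we have
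\begin{equation}\label{eq:delta}
(1,k)+a=(1,k+\delta(a)).
\end{equation}
So $\delta$ is additive modulo $H$. Moreover each
$\omega=(a,b)\in\Omega_p$ is congruent modulo $H$ to both $\delta(a)$
and $\delta(b)$. Therefore $g-g'$ is congruent to
$\delta(a)-\delta(b)$, for some nonzero words $a,b$ with values in
$I_p$. Since $g-g'$ fixes $p$, we have $p+|a|=p+|b|$. Thus
$(a,b)\in\Omega_p$, and so $g-g'\in H$.

\smallskip

\emph{Claim 2. A word $w$ with value $g\cdot p$ is equal to $(1,g)$ in
$N$.}

By Lemma~\ref{qp}(3), we can write $w=[q]+a$ with $q\in C_p$ and
$|a|\in I_p$. Then $w=(1,g_q+\delta(a))$ in $N$ by \eqref{eq:delta},
and Claim 1 applies.

\smallskip

Claim 2 gives $(1,g)=[g\cdot p]$, so every element of $N$ is
represented by a word. It also shows that a word with value
$q\in\mathbb P$ is equal to $[q]$ in $N$. A word with value in $I$ is
itself an element of $I$. So a word having the same value as a letter
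is equal to that letter in $N$.

Finally, let $\sum_iu_i$ and $\sum_kv_k$ be sums of letters with the
same value. By refinement, there are words $w_{ik}$ with
$|u_i|=\sum_k|w_{ik}|$ and $|v_k|=\sum_i|w_{ik}|$. Then
$\sum_iu_i=\sum_{i,k}w_{ik}=\sum_kv_k$ in $N$. Hence $\nu$ is
injective.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem~\ref{relative} with $I=0$ and a sufficiently large
extension field $F$ of $K$, and regard $Q$ as a $K$-algebra.
\end{proof}

If $M$ has an order-unit $u$, we may replace $Q$ by the endomorphism
ring of a projective module of class $u$. This gives a unital
hereditary regular algebra realizing the pair $(M,u)$.

A \emph{simple subquotient} of $M$ is a nonzero monoid $I/J$, for
order-ideals $J\subset I$, which has no nontrivial order-ideals. It is
\emph{purely infinite} if $a\le b$ for all its nonzero elements $a,b$.

\begin{cor}\label{dcc}
Suppose that $M$ satisfies the descending chain condition on
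order-ideals, and that each simple subquotient of $M$ is isomorphic to
$\Z^+$ or is purely infinite. Then, for every field $K$, there is a
hereditary regular $K$-algebra $Q$ with $\mon{Q}\cong M$.
\end{cor}

\begin{proof}
We show that $M$ is generated by quasi-primes. If not, choose an
element $x$ which is not a sum of quasi-primes, such that the
order-ideal $I$ generated by $x$ is minimal. Let $J$ be the sum of all
the order-ideals properly contained in $I$. The elements of $J$ are
sums of quasi-primes. So $x\notin J$, and every element of
$I\setminus J$ generates $I$.

Let $a\in I\setminus J$, and let $q\in J$ be quasi-prime. Since
$q\le ma$ for some $m$, we can write $q$ as a sum of elements $\le a$.
By Lemma~\ref{qp}(3), we get $q=q_1+b$ and $a=q_1+a'$, with
$q_1\in C_q$ and $b\in I_q$. As $a'\notin J$, the same argument gives
$q_2\in C_q$ with $q_2\le a'$. Now $b\le q_2$ by Lemma~\ref{qp}(1), so
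$q\le a$. A complement of $q$ in $a$ again lies outside $J$.
Iterating, we see that every element of $J$ is $\ll a$.

If $I/J\cong\Z^+$, it follows that each element of $I$ mapping to $1$
is quasi-prime, and $x$ is a sum of such elements. If $I/J$ is purely
infinite, then each $a\in I\setminus J$ is a sum $a_1+a_2$ of two
elements outside $J$. We have $x\le a_1+b$ for some $b\in J$, and
$b\le a_2$, so $x\le a$. Thus $x$ is prime. In both cases we have a
contradiction.
\end{proof}

\end{document}
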